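# On the singularity of random Hankel matrices over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2002, Elkies conjectured that a large Hankel matrix with independent entries in $\mathbf F_q$ is singular with probability close to $1/q$, unless the laws of the entries are concentrated on a point or on a multiple of a proper subfield. We show that translates of these multiples must also be excluded. With this correction, we prove the conjecture for every finite field, with an exponentially small error term. We also determine the limiting probability for every non-constant sequence of independent, identically distributed entries.

*Keywords:* Hankel matrix, linear recursion, finite field, entropy, Bruhat–Tits tree.

## 1. Introduction

Let $k$ be a field with $q$ elements and let $0\le 2m\le n$. A sequence $x_0,\dots,x_n$ in $k$ *satisfies a recursion of degree $m$* if there are $a_0,\dots,a_m$ in $k$, not all zero, with
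$$\sum_{i=0}^m a_ix_{i+j}=0\qquad (0\le j\le n-m).$$
Let $\Pi_m(\mu_0,\dots,\mu_n)$ be the probability of this event when the $x_i$ are independent with laws $\mu_i$. For $n=2m$, it is the probability that the Hankel matrix $(x_{i+j})_{0\le i,j\le m}$, or the corresponding Toeplitz matrix, is singular.

For uniform laws, $\Pi_m=q^{2m-n-1}$. This goes back to Daykin [4]; see also [5, 7]. For matrices whose entries are all independent, Kahn and Komlós [6] showed that the limiting probability of singularity is insensitive to the law of the entries, apart from degenerate cases. A Hankel matrix has only $2m+1$ independent entries, and much less is known. By Fourier analysis, Elkies [5] treated laws which are not too far from uniform.

**Theorem E.** *Let $\mu$ be a law on $k$ such that $\sum_\chi|\widehat\mu(\chi)|<\sqrt q$, the sum being over all additive characters. Then the Hankel matrix with independent entries of law $\mu$ is singular with probability tending to $1/q$.*

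For $q=2$, this requires both values to have probability above $1-1/\sqrt2=0.29\ldots$ The bound $\sqrt q$ is attained by the uniform law on a subfield with $\sqrt q$ elements. Elkies proposed that subfields are the only obstacle.

**Elkies's Conjecture.** *Let $\mathcal K$ be a closed set of laws on $k$, none of which is supported on a point or on a multiple $ck_0$ of a proper subfield $k_0$. Let $R\ge2$. Then*
$$\Pi_m(\mu_0,\dots,\mu_n)=(1+o(1))\,q^{2m-n-1}\tag{1.1}$$
*as $m\to\infty$, for $2m\le n\le Rm$ and $\mu_0,\dots,\mu_n$ in $\mathcal K$.*

Two corrections are needed. First, $R$ must depend on $\mathcal K$. Indeed, if $R>2$ and $\mu(0)^R>q^{2-R}$, the zero sequence alone contradicts (1.1). Second, the translates $a+ck_0$ must be excluded, even for $R=2$; see Theorem 2.3.

The purpose of this paper is to prove the conjecture with these two corrections. The results are stated in Section 2. Sections 3 and 4 reduce them to a counting statement for a random walk on a space of lattices, which is established in Section 5.

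Logarithms and entropies are in base $q$. We use freely the basic properties of entropy, as found in [3].

## 2. New results

### 2.1. Independent entries

Let $0<\kappa<1$. We call a law $\mu$ on $k$ *$\kappa$-spread* if $\mu(E)\le1-\kappa$ whenever $E$ is a point or a set $a+ck_0$, with $k_0$ a proper subfield of $k$. The support of such a law may be very small, and it may lie in a proper additive subgroup of $k$.

**Theorem 2.1.** *There are positive constants $C$ and $c$, depending only on $q$ and $\kappa$, such that*
$$\bigl|\Pi_m(\mu_0,\dots,\mu_n)-q^{2m-n-1}\bigr|\le Cq^{-cn}$$
*for all $0\le2m\le n$ and all $\kappa$-spread laws $\mu_0,\dots,\mu_n$.*

We do not give a value for $c$. By compactness, the laws in the next statement are $\kappa$-spread for a common $\kappa$. It then suffices to take $R>2$ with $1-2/R<c$.

**Corollary 2.2.** *Let $\mathcal K$ be a closed set of laws on $k$, none of which is supported on a point or on a set $a+ck_0$ with $k_0$ a proper subfield. Then (1.1) holds for some $R>2$. In particular, it holds for square matrices.*

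### 2.2. Identically distributed entries

For a single law, the excluded cases can be settled as well. Let $s_0\ne s_1$ belong to the support of $\mu$. Let $k_0$ be the field generated by the ratios $(s-s_0)/(s_1-s_0)$, for $s$ in the support, and let $q_0$ be its cardinality.

**Theorem 2.3.** *The probability that the Hankel matrix with independent entries of law $\mu$ is singular converges exponentially fast. The limit is $q_0^{-1}$ if $s_0/(s_1-s_0)$ belongs to $k_0$, and $q_0^{-2}$ otherwise.*

For instance, for a law on $\mathbf F_8$ with support $\{\theta,\theta+1\}$, where $\theta\notin\mathbf F_2$, the limit is $1/4$ rather than $1/8$.

### 2.3. Comparison with the real case

Our problem is a function field relative of the equidistribution of fractal measures under a diagonal flow. Over the reals, this was studied by Simmons and Weiss [10] and by Khalil and Lüthi [8]. It was proved for all non-degenerate self-similar measures on the line by Bénard, He and Zhang [2], building on [1].

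We borrow the plan of [1, 2]. One shows, by projection inequalities, that the law of a random walk has nearly full dimension, and one concludes by a variance estimate. Their projection theorems concern real spaces and are not used here. We replace them with entropy inequalities which detect subfields and allow the laws to vary. Characteristic two needs additional inequalities, because $\mathfrak{sl}_2$ then has a centre.

## 3. Hankel matrices and heights in a tree

Let $p$ be the characteristic of $k$. Put $\pi=1/t$, $F=k((\pi))$ and $O=k[[\pi]]$. Let $v$ be the valuation of $F$ and $|z|=q^{-v(z)}$. Set
$$\Gamma=\mathrm{SL}_2(k[t]),\qquad K=\mathrm{SL}_2(O),\qquad K_d=\{\sigma\in K:\sigma\equiv1 \bmod \pi^d\}.$$

The balls $z+\pi^jO$ are the vertices of a $(q+1)$-regular tree, on which $\mathrm{GL}_2(F)$ acts. The stabilizer in $\mathrm{SL}_2(F)$ of the vertex $o=O$ is $K$, and $K_d$ fixes every vertex within distance $d$ of $o$.

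The *height* of the vertex $go$ is the logarithm of the ratio of the two successive minima of $k[t]^2$ for the norm $y\mapsto\|g^{-1}y\|$. We need the following facts; see [9], Chapter II, §1.6.

* The $\Gamma$-orbits of vertices are the level sets of the height.
* All neighbours of a vertex of height $0$ have height $1$. A vertex of height $h\ge1$ has one neighbour of height $h+1$ and $q$ neighbours of height $h-1$.
* An element of $\Gamma$ fixing a vertex of height $0$ and all its neighbours is $\pm1$.

For $\xi=\Gamma g$ in $X=\Gamma\backslash\mathrm{GL}_2(F)$, we write $\mathrm{ht}(\xi)$ for the height of $go$. For a word $w=x_0\dots x_{s-1}$ on $k$, put
$$g_w=u(B)\begin{pmatrix}\pi^s&0\\0&1\end{pmatrix},\qquad u(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad B=\sum_{i<s}x_i\pi^i .$$
Then $g_{ww'}=g_wg_{w'}$ and $g_wo=B+\pi^sO$.

Fix $g$ in $\mathrm{GL}_2(F)$. Let $x_0,x_1,\dots$ be independent letters with $\kappa$-spread laws $\mu_0,\mu_1,\dots$, and set
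$$\xi_N=\Gamma g\,g_{x_0\dots x_{N-1}} .$$
The corresponding vertices form a path without backtracking. From now on, constants may depend on $q$, $\kappa$ and $g$, but not on the laws $\mu_i$.

**Theorem 3.1.** *There are $C,c>0$ such that*
$$\bigl|\mathbf P(\mathrm{ht}(\xi_N)\ge h)-q^{1-h}\bigr|\le Cq^{-cN}$$
*for all $N\ge0$ and $h\ge1$ with $h\equiv \mathrm{ht}(\xi_0)+N \pmod 2$.*

Let us first deduce the results of Section 2.

*Proof of Theorem 2.1.* Put $\Theta=\sum_{i\le n}x_it^{-i-1}$. The norm attached to the vertex $\Theta+\pi^{n+2}O$ is $\max(|Q|,q^{n+2}|Q\Theta-P|)$. If this vertex has height $h$, the first minimum is $q^{(n+2-h)/2}$. A recursion of degree $m$ exists if and only if this minimum is at most $q^m$, that is, if and only if
$$h\ge n+2-2m.\tag{3.1}$$
Apply Theorem 3.1 with $g=\mathrm{diag}(\pi,1)$ and $N=n+1$. ∎

*Proof of Theorem 2.3.* After scaling, $x_i=a+y_i$, where $a=s_0/(s_1-s_0)$ and the $y_i$ have a spread law on $k_0$. If $a\in k_0$, Theorem 2.1 over $k_0$ applies.

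Assume that $a\notin k_0$. Let $Y=(y_{i+j})$ and let $\mathbf 1$ be the column of ones. Then
$$\det(x_{i+j})=\det Y+a\,\mathbf 1^{T}\mathrm{adj}(Y)\mathbf 1$$
vanishes if and only if both terms vanish. Since $Y$ is symmetric, this means that its kernel contains a non-zero vector whose coordinates sum to zero. Equivalently, the sequence $(y_{i+1}-y_i)_{0\le i<2m}$ satisfies a recursion of degree $m-1$.

These differences are the coefficients of the fractional part of $(t-1)\sum y_it^{-i-1}$. By (3.1), the event is $\mathrm{ht}(\xi_{2m+1})\ge3$ for the walk over $k_0$ with letters $y_i$ and $g=\mathrm{diag}((t-1)\pi,1)$. Theorem 3.1 gives the limit $q_0^{-2}$. ∎

We record two properties of heights along a path. Once a path descends, it must go on descending until it reaches height $0$.

**Lemma 3.2.** *We have $\mathbf P(\mathrm{ht}(\xi_N)\ge h)\le C(1-\kappa)^h$ for all $N$ and $h$.*

*Proof.* Put $h_0=\mathrm{ht}(\xi_0)$ and suppose that $\mathrm{ht}(\xi_N)=h>h_0+1$. For some $h'\ge h$, the $h'-h_0-1$ steps preceding time $N-(h'-h)$ are ascents from positive heights. Each of them forces a letter, so this has probability at most $(1-\kappa)^{h'-h_0-1}$. Sum over $h'$, and then over $h$. ∎

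**Lemma 3.3.** *Continue a path from a vertex of height $h_0$ by $j$ uniformly random steps without backtracking. If $h\ge1$, $j\ge h_0+h$ and $h\equiv h_0+j\pmod 2$, the final height is at least $h$ with probability exactly $q^{1-h}$.*

*Proof.* Continue the path indefinitely. An ascent is followed by another with probability $1/q$. Hence the times $i>h_0$ with $i\equiv h_0\pmod 2$ are visits to height $0$ independently, each with probability $1-1/q$. The height at time $j$ is at least $h$ if and only if none of the $h-1$ such times in $(j-h,j+h)$ is a visit. ∎

## 4. Proof of Theorem 3.1

The main step is the following statement, whose proof is postponed to Section 5. Note that $[K:K_d]=(1-q^{-2})q^{3d}$.

**Theorem 4.1.** *For every $\varepsilon>0$ there is $C$ with the following property. Let $d\ge C$ and $N\ge Cd$. On any event depending on $x_0,\dots,x_{N-1}$ and of probability at least $q^{-d/C}$, the class $\xi_NK_d$ takes at least $q^{(3-\varepsilon)d}$ values.*

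We combine it with a variance estimate. Let $w$ be a word of $d$ independent $\kappa$-spread letters, and set
$$\varphi(\xi)=\mathbf P(\mathrm{ht}(\xi g_w)\ge h)-q^{1-h}.$$
This depends only on $\xi K_d$.

**Lemma 4.2.** *If $\mathrm{ht}(\xi)\le d/4$, $1\le h\le d/4$ and $h\equiv\mathrm{ht}(\xi)+d\pmod 2$, then*
$$\int_K\varphi(\xi\sigma)^2\,d\sigma\le(1-\kappa)^{d/8-1}.$$

*Proof.* Expand the square as an average over two independent words, with series $z$ and $z'$. Put $i=v(z-z')$. The pairs with $i>d/8-1$ contribute at most $(1-\kappa)^{d/8-1}$. We show that the other pairs contribute zero.

Put $r=2i+1$. Let $K'$ be the subgroup of $K$ preserving each of the balls $z+\pi^rO$ and $z'+\pi^rO$. It contains the maps
$$\zeta\mapsto z+\frac{\zeta-z}{1+y(\zeta-z)}\qquad(y\in\pi O),$$
which fix $z$ and move $z'$ to an arbitrary point of its ball. By symmetry, $K'$ is transitive on the product of the two balls. It preserves the product of their uniform measures.

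Replace $\sigma$ by $\sigma\sigma'$, with $\sigma'$ uniform in $K'$. For fixed $\sigma$, the two paths continue independently and uniformly after $r$ steps. At that time their heights are at most $d/2$, and at least $3d/4$ steps remain. By Lemma 3.3, both factors have mean zero. ∎

*Proof of Theorem 3.1.* Choose $c_1>0$ such that the bound in Lemma 4.2 is at most $q^{-3c_1d}$ for large $d$. Let $C$ be given by Theorem 4.1 for $\varepsilon=c_1/2$, and put $d=\lfloor N/(C+1)\rfloor$. We may assume that $N$ is large. By Lemma 3.2, we may also assume that $h\le d/4$.

Let $w$ consist of the last $d$ letters, and put $\xi=\xi_{N-d}$. We have to bound $\mathbf E\varphi(\xi)$. All values of $\xi$ have the same determinant, so those of a given height lie in one $K$-orbit. By Lemma 4.2, the event
$$\mathrm{ht}(\xi)\le d/4,\qquad|\varphi(\xi)|>q^{-c_1d}$$
confines $\xi K_d$ to at most $d\,q^{(3-c_1)d}$ values. By Theorem 4.1, it has probability less than $q^{-d/C}$. The event $\mathrm{ht}(\xi)>d/4$ has exponentially small probability by Lemma 3.2. The theorem follows. ∎

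## 5. Entropy and the proof of Theorem 4.1

We measure by how much the entropy of $\xi_NK_d$ falls short of its maximum. In §5.2 we show that a block of random letters replaces this deficit by at most an average of neighbouring deficits. In §5.3 we analyse the case of near equality. A maximum principle then concludes the proof.

### 5.1. Auxiliary results

Write elements of $K$ as $\sigma=\begin{pmatrix}\alpha&\beta\\ \gamma&\alpha'\end{pmatrix}$, and put $P_\sigma(z)=\beta+(\alpha-\alpha')z-\gamma z^2$. Then
$$u(-B)\,\sigma\,u(B)=\begin{pmatrix}\alpha-B\gamma&P_\sigma(B)\\ \gamma&\alpha'+B\gamma\end{pmatrix}.\tag{5.1}$$
If $p=2$, we also have
$$\alpha-\alpha'=\bigl((\alpha-1)^2+\beta\gamma\bigr)/\alpha.\tag{5.2}$$

Call a pair $(d,l)$ of positive numbers *admissible* if $l=d$ when $p$ is odd, and if $l\le d\le2l$ when $p=2$. For an admissible pair of integers, set
$$J(d,l)=\{\sigma\in K:\ \beta,\gamma\in\pi^dO,\ \alpha-1\in\pi^lO\}.$$
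By (5.1) and (5.2), this is a normal subgroup of $K$. Its index is $(1-q^{-2})q^{2d+l}$, and $J(d,d)=K_d$.

Let $\xi$ be a random element of $X$ taking finitely many values. For an open subgroup $J$ of $K$, define the *deficit*
$$D(J)=D_\xi(J)=\log[K:J]-H(\xi J),$$
and write $D(d,l)$ for $D(J(d,l))$. For $J'\subset J$ we have
$$D(J)\le D(J')\le D(J)+\log[J:J'].\tag{5.3}$$

**Lemma 5.1.** *Let $J_1,J_2\subset J\subset K_s$ be open subgroups with $\log[J:J_1\cap J_2]=O(s)$. Then*
$$H(\xi J_1)+H(\xi J_2)\ge H(\xi(J_1\cap J_2))+H(\xi J)-O(\mathbf E\,\mathrm{ht}(\xi)).$$

*Proof.* If $\mathrm{ht}(\xi)<s$, the ball of radius $s$ about the vertex of $\xi$ contains a vertex of height $0$ and all its neighbours. Hence the stabilizer of $\xi$ in $K_s$ is trivial, and the pair $(\xi J_1,\xi J_2)$ determines $\xi(J_1\cap J_2)$. The remaining case costs at most $O(s)\,\mathbf P(\mathrm{ht}(\xi)\ge s)=O(\mathbf E\,\mathrm{ht}(\xi))$ in entropy. Since each $\xi J_i$ determines $\xi J$, the lemma follows from submodularity. ∎

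Here is a consequence for $r\le3$ subgroups $J_i$ of $J$. Suppose that $J'$ has index $q^a$ in $\bigcap J_i$ and that $\prod[J:J_i]=[J:J']=q^{O(s)}$. Then
$$\sum_i\bigl(D(J_i)-D(J)\bigr)\le D(J')-D(J)+a+O(\mathbf E\,\mathrm{ht}(\xi)).\tag{5.4}$$

The event in Theorem 4.1 destroys the independence of the letters, so we must allow some dependence. Let $\mathrm{KL}$ denote relative entropy. We shall use the inequality
$$\mathbf E_{\mathbf Q}f\le\mathrm{KL}(\mathbf Q\|\mathbf P)+\log\mathbf E_{\mathbf P}q^f.\tag{5.5}$$

In §§5.2 and 5.3, $\mathbf P$ is the law of a series in $O$ with independent $\kappa$-spread digits, and $B=\sum x_i\pi^i$ is a random series which may depend on $\xi$. We set
$$\rho=\mathrm{KL}\bigl(\mathrm{law}(\xi,B)\,\|\,\mathrm{law}(\xi)\otimes\mathbf P\bigr),\qquad\eta=1+\rho+\mathbf E\,\mathrm{ht}(\xi).$$

A *sample with prefix $i$* is a tuple $\Omega=(B_1,\dots,B_M)$ of series with three properties. They share their first $i$ digits. They are conditionally independent given $\xi$ and these digits. Each pair $(\xi,B_j)$ has the law of $(\xi,B)$.

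**Lemma 5.2.** *Fix $M$, and let $\Omega$ be such a sample.*

*(i) If a subgroup $J$ is constant, or depends only on $B_j$, then $H(\xi J\mid\Omega)$ differs by at most $M\rho$ from $H(\xi J)$, or from $H(\xi J\mid B_j)$, respectively.*

*(ii) If a non-negative function of $\Omega$ has an exponential tail when the sample is drawn from $\mathbf P$, its mean is $O(1+\rho)$.*

*Proof.* By the chain rule, the law of $(\xi,\Omega)$ has relative entropy at most $M\rho$ with respect to the law obtained by drawing the sample from $\mathbf P$, independently of $\xi$. Thus $I(\xi;\Omega)\le M\rho$, which gives (i). Part (ii) follows from (5.5). ∎

Below, we apply Lemma 5.1 and (5.4) to the law of $\xi$ given $\Omega$, take expectations, and remove the conditioning by (i). Part (ii) applies in particular to the variables $v(B_j-B_{j'})-i$.

### 5.2. Averaging over a block of letters

Let $w$ be the word formed by the first $s$ digits of $B$, and let $d\ge10s$. Set
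$$D^*(d,l)=\log[K:J(d,l)]-H\bigl(\xi g_wJ(d,l)\mid w\bigr).$$
Note that $D_{\xi g_w}(d,l)\le D^*(d,l)$.

We identify $A=K_{d-s}/K_d$ with $(O/\pi^s)^3$ by the map $\sigma\mapsto\pi^{s-d}(-\beta,\alpha-1,\gamma)$. For a subgroup $S$ of $A$, viewed as a group containing $K_d$, put
$$e(S)=D(K_d)-D(S).$$
By (5.3) and Lemma 5.1,
$$0\le e(S)\le e(S')\le e(S)+\log[S':S]\qquad(S\subset S'),\tag{5.6}$$
$$e(S+S')+e(S\cap S')\le e(S)+e(S')+O(\mathbf E\,\mathrm{ht}(\xi)).\tag{5.7}$$
Let $n(z)=(z^2,z,1)$ and let $L_z=O\,n(z)\subset A$. Finally, put
$$\Delta=\mathbf E\,e_{\xi|B}(L_B)-\tfrac13e(A),$$
where $e_{\xi|B}$ refers to the law of $\xi$ given $B$.

**Proposition 5.3.** *We have $\Delta\ge-O(\eta)$. Moreover, the following inequalities hold up to an error $O(\eta)$.*

*(a) If $p$ is odd,*
$$D^*(d,d)\le\tfrac13D(d-s,d-s)+\tfrac13D(d,d)+\tfrac13D(d+s,d+s)-\Delta.$$

*(b) If $p=2$,*
$$D^*(d,d)\le\tfrac13D(d-s,d-s)+\tfrac16D(d,d)+\tfrac12D(d+s,d)-\Delta.$$

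*(c) If $p=2$, $l\le d-s$ and $d+s\le2l$,*
$$D^*(d,l)\le\tfrac12D(d-s,l)+\tfrac12D(d+s,l).$$

*(d) If $p=2$, $d=2l$ and $s$ is even,*
$$D^*(d,l)\le\tfrac12D(d-s,l)+\tfrac1{10}D(d,l)+\tfrac25D(d+s,l+s/2).$$

In each case the coefficients have sum $1$ and preserve the mean of $2d+l$.

*Proof.* All samples in this proof have prefix $0$. We have to bound the mean deficit of $J^B=g_wJ(d,l)g_w^{-1}$. By (5.1), this group is defined by
$$\gamma\in\pi^{d-s}O,\qquad\alpha-1-B\gamma\in\pi^lO,\qquad P_\sigma(B)\in\pi^{d+s}O.$$
Put $R_B=J^B\cap J(d,l)$. This is the subgroup of $J(d,l)$, of index $q^s$, given by the last condition. Lemma 5.1 gives
$$D(J^B)\le D(R_B)+D\bigl(J^BJ(d,l)\bigr)-D(d,l)+O(\mathbf E\,\mathrm{ht}(\xi)).\tag{5.8}$$

*Cases (a) and (b).* Here $J^BK_d=L_B$, so the right side of (5.8) is $D(R_B)-e(L_B)$, up to the error. For three series, $L_{B_1}+L_{B_2}+L_{B_3}$ has index at most $q^V$ in $A$, where $V$ is the valuation of their Vandermonde determinant. Hence
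$$e(A)\le e(L_{B_1})+e(L_{B_2})+e(L_{B_3})+V+O(\mathbf E\,\mathrm{ht}(\xi)).\tag{5.9}$$
This proves that $\Delta\ge-O(\eta)$.

If $p$ is odd, the coefficients of $P_\sigma$ are coordinates on $K_d/K_{d+s}$. So $K_{d+s}$ has index at most $q^V$ in the intersection of the three groups $R_{B_i}$. By (5.4), the mean of $D(R_B)$ is at most $\frac23D(d,d)+\frac13D(d+s,d+s)+O(\eta)$.

If $p=2$, then (5.2) shows that $R_B$ is defined in $K_d$ by $\beta+B^2\gamma\in\pi^{d+s}O$. So $J(d+s,d)$ has index at most $q^{2v(B_1-B_2)}$ in $R_{B_1}\cap R_{B_2}$. By (5.4), the mean of $D(R_B)$ is at most $\frac12D(d,d)+\frac12D(d+s,d)+O(\eta)$.

Subtracting the mean of $e(L_B)$, which is $\frac13(D(d,d)-D(d-s,d-s))+\Delta$, we get (a) and (b).

*Case (c).* By (5.2), $J^B$ is the subgroup of $J(d-s,l)$ defined by $\beta+B^2\gamma\in\pi^{d+s}O$. Apply (5.4) with two series and $J'=J(d+s,l)$.

*Case (d).* Now $J^BJ(d,l)$ is the subgroup of $J(d-s,l)$ defined by $\beta+B^2\gamma\in\pi^dO$. As in (c), its mean deficit is at most $\frac12D(d-s,l)+\frac12D(d,l)+O(\eta)$.

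On $J(d,l)$ we have $\alpha-\alpha'\equiv(\alpha-1)^2 \bmod \pi^{d+s}$. Thus $\sigma\mapsto\pi^{-d}P_\sigma$ identifies $J(d,l)/J(d+s,l+s/2)$ with the group $\mathcal P$ of polynomials of degree at most $2$ over $O/\pi^s$ whose linear coefficient is a square. This group has order $q^{5s/2}$.

For a homomorphism $f$ defined on $\mathcal P$, put $E(f)=H(\xi\ker f)-H(\xi J(d,l))$. Let $f_i(P)=P(B_i)$. In view of (5.8), it remains to prove that
$$\mathbf E\,E(f_1)\ge\tfrac25E(\mathrm{id})-O(\eta).\tag{5.10}$$

By Lagrange interpolation, the linear coefficient of $P$ is $\sum c_iP(B_i)$, where
$$c_3=\frac1{B_3+B_1}+\frac1{B_3+B_2}$$
and $c_1,c_2$ are defined symmetrically. Put $C_i=c_i\prod_{j<j'}(B_j+B_{j'})^2\in O$. The derivation $\partial=d/d\pi$ is defined on $O/\pi^s$, since $s$ is even, and it kills squares. Therefore
$$\partial(C_1f_1)+\partial(C_2f_2)+\partial(C_3f_3)=0.$$
So $\psi=\partial(C_3f_3)$ factors both through $f_3$ and through $(f_1,f_2)$. Two applications of Lemma 5.1 give
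$$E(f_1)+E(f_2)+E(f_3)\ge E(\mathrm{id})+E(\psi)-V-O(\mathbf E\,\mathrm{ht}(\xi)).$$

Repeat this with two further series $B_1',B_2'$ in place of $B_1,B_2$, obtaining $c_3'$, $C_3'$ and $\psi'$. Since $C_3'\psi+C_3\psi'=\partial(C_3C_3')f_3$, we have
$$E(\psi)+E(\psi')\ge E(f_3)-v(\partial(C_3C_3'))-O(\mathbf E\,\mathrm{ht}(\xi)).$$
Adding the three inequalities and taking means yields (5.10), provided that $v(\partial(C_3C_3'))$ has an exponential tail under $\mathbf P$.

To check this, fix all the series except $B_2'$. Put $y=B_3+B_2'$ and $r=1/(B_3+B_1')$. Then $\partial(c_3c_3')=c_3\Psi(y)/y^2$, where
$$\Psi(y)=\partial y+\frac{\partial c_3}{c_3}\,y+\frac{\partial(c_3r)}{c_3}\,y^2$$
is additive in $y$. The last coefficient has valuation at least $-j_0$, where $j_0=2v(B_3+B_1')+2$. If $v(z)=j>j_0$ and $j\not\equiv v(c_3)\pmod 2$, then $v(\Psi(z))=j-1$.

Consequently, the condition $v(\Psi(y))\ge T$ determines every second digit of $y$ in the range $(j_0,T]$ from the preceding digits. It has probability at most $(1-\kappa)^{(T-j_0)/2-1}$. The valuations of the differences of the series have exponential tails, so the claim follows. ∎

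### 5.3. The case of near equality

The next proposition is the only place where the assumption on subfields is used.

**Proposition 5.4.** *Consider a sequence of the above situations with $s\to\infty$, $d=10s$ and $\eta=o(s)$. Assume that*
$$\Delta=o(s)\qquad\text{and}\qquad I\bigl(B\bmod\pi^d;\ \xi u(B)K_d\bigr)=o(s).$$
*Then $e(A)=o(s)$.*

*Proof.* Let $\mu_j$ be the law of the $j$-th digit under $\mathbf P$. Call a letter *heavy* at position $j$ if its $\mu_j$-mass is at least $\kappa/q$. There are at least two heavy letters at each position, and they do not all lie in a set $a+ck_0$ with $k_0$ a proper subfield.

For $0\le j<s$, let $\omega_j$ be the difference of two distinct heavy letters at position $d-s+j$. Set
$$W=\bigoplus_{j<s}\mathbf F_p\,\omega_j\pi^j,\qquad n_\infty=(1,0,0).$$

*Step 1: we have $e(Wn_\infty)=o(s)$.*

Here $B$ is taken modulo $\pi^d$. Put $Y=\xi K_d$ and $Z=Yu(B)$. Start from a copy $Y_0$ of $Y$. Draw $B_0$ from the law of $B$ given $Y=Y_0$. Then draw $B_0'$ from the law of $B$ given $Z=Y_0u(B_0)$. The class $Y_1=Y_0u(B_0-B_0')$ has the law of $Y$. After $r$ such rounds we obtain $Y_r=Y_0u(T)$, again with the law of $Y$.

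Let $\nu'$ be the law of $T$ given $Y_0$. Let $\nu$ be the law $T$ would have if the $2r$ series were drawn independently from $\mathbf P$. The chain rule gives
$$\mathbf E\,\mathrm{KL}(\nu'\|\nu)\le r\bigl(2\rho+I(B;Z)\bigr)=o(s).$$

Let a bar denote averaging over translations by $\widetilde W=\pi^{d-s}W$. The measure $\nu$ is a product over the digits. At position $d-s+j$, a character which is non-trivial on $\omega_j$ has a Fourier coefficient exponentially small in $r$. Since each factor of $\nu$ is at most $p$ times its average, we get $\log\mathbf E_\nu(\nu/\bar\nu)\le\varepsilon_rs$, where $\varepsilon_r\to0$ uniformly. By (5.5),
$$\mathrm{KL}(\nu'\|\bar\nu')\le\mathrm{KL}(\nu'\|\bar\nu)\le2\,\mathrm{KL}(\nu'\|\nu)+\varepsilon_rs .$$
The mean of the left side is $\log|W|-H(T\mid Y_0,\,T\bmod\widetilde W)$.

Given $Y_0$ and $T\bmod\widetilde W$, the class of $Y_r$ modulo $Wn_\infty$ is known. Moreover, $Y_r$ then determines $T$, unless the height is at least $s$. Hence $e(Wn_\infty)\le\varepsilon_rs+o(s)$. As $r$ is arbitrary, Step 1 follows.

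*Step 2: choice of a sample.*

By the chain rule, there is $i=O(\sqrt{s\eta})=o(s)$ with the following property. The law of $(x_i,x_{i+1})$, given $\xi$ and the earlier digits, has mean relative entropy $o(1)$ with respect to $\mu_i\otimes\mu_{i+1}$.

Take a sample $\Omega$ of size $M$ with prefix $i$. Let $\mathcal G$ be the event that every pair of heavy letters occurs at positions $i,i+1$ in some series of $\Omega$. By Pinsker's inequality, $\mathcal G$ fails with probability at most $\varepsilon_M+o(1)$, where $\varepsilon_M\to0$.

Until the end of Step 3, $e$ refers to the law of $\xi$ given $\Omega$. For a triple $\tau=(B_1,B_2,B_3)$ from $\Omega$, put
$$z(\tau)=e(L_{B_1})+e(L_{B_2})+e(L_{B_3})-e(A)+V+C\,\mathbf E(\mathrm{ht}(\xi)\mid\Omega).$$
For a suitable $C$, this is non-negative by (5.9). Its mean is $3\Delta+O(i+\eta)=o(s)$. Therefore
$$\Lambda=1+i+e(Wn_\infty)+\mathbf E(\mathrm{ht}(\xi)\mid\Omega)+\sum_\tau z(\tau)$$
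has mean $o(s)$. Call a subgroup $S$ of $A$ *small* if $e(S)=O(\Lambda)$. A sum of boundedly many small groups is small.

*Step 3: on $\mathcal G$, the group $A$ is small.*

If $S$ is small, then so is $S'=(S+L_{B_2}+L_{B_3})\cap L_{B_1}$, for every triple $\tau$. Indeed, (5.7) gives
$$e(S')+e(S+L_{B_1}+L_{B_2}+L_{B_3})\le e(S)+\sum_je(L_{B_j})+O(\Lambda),$$
and the second term on the left is at least $e(A)-V$.

This yields a transfer rule. Let $n=\sum c_jn(B_j)$, and let $W'$ be a subgroup of $O$ with $c_jW'\subset O$ for all $j$. *If $W'n$ is small, then each $c_jW'n(B_j)$ is small.* For $n=n(z)$, the $c_j$ are the values at $z$ of the Lagrange polynomials of the triple. For $n=n_\infty$, they are the leading coefficients of these polynomials.

Let $a\ne a'$ be heavy at position $i$, and let $s_0,\dots,s_r$ be all the heavy letters at position $i+1$. Choose series $P,Q_1,\dots,Q_r,R,R'$ in $\Omega$ whose digits at positions $i,i+1$ are
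$$P:(a,s_0),\qquad Q_j:(a,s_j),\qquad R:(a',s_0),\qquad R':(a',s_1).$$

Transfer $(W\cap\pi^{2i+1}O)n_\infty$ through the triple $(P,Q_1,R')$. The coefficients have valuations $-2i-1$, $-2i-1$ and $-2i$. We obtain a small group $W_1n(P)$, where $W_1\subset O$ contains an element of each valuation in $[0,s-2i-1)$.

Next, transfer from $n(P)$ to $n(R)$ through $(R,Q_j,R')$, and back to $n(P)$ through $(P,Q_1,R')$. All the coefficients involved are units. The effect is multiplication by
$$\lambda_j=\frac{(P-Q_j)(R-Q_1)}{(P-Q_1)(R-Q_j)}\equiv\frac{s_0-s_j}{s_0-s_1}\pmod\pi .$$
These residues generate the field $k$. So there are boundedly many monomials $\lambda$ in the $\lambda_j$, of bounded degree, whose residues span $k$ over $\mathbf F_p$.

Let $W_2$ be the sum of the corresponding groups $\lambda W_1$. Then $W_2n(P)$ is small, and $W_2+\pi^{s-2i-1}O=O$. By (5.6), $L_P$ is small. One more transfer shows that $L_R$, $L_{Q_1}$ and $L_{R'}$ are small. By (5.9), so is $A$.

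Outside $\mathcal G$ we use the bound $e(A)\le3s$. Taking means and applying Lemma 5.2, we get $e(A)\le3\varepsilon_Ms+o(s)$ for the unconditioned law. Since $M$ is arbitrary, the proof is complete. ∎

### 5.4. Proof of Theorem 4.1

A *family* is a sequence of data consisting of $s$, $N$, $\kappa$-spread laws $\mu_j$, and a law $\mathbf Q$ for $x_0,\dots,x_{N-1}$, such that
$$s\to\infty,\qquad N/s\to\infty,\qquad\mathrm{KL}(\mathbf Q\|\mu_0\otimes\dots\otimes\mu_{N-1})=o(s).$$
The later letters are drawn independently from the $\mu_j$.

For $j\le N$, consider the pair formed by $\xi_j$ and the series of the subsequent letters. It satisfies $\eta=o(s)$, by the chain rule, Lemma 3.2 and (5.5). If we first condition on some letters preceding time $j$, the mean of $\eta$ is still $o(s)$.

For an admissible pair of real numbers, set
$$\Phi(d,l)=\sup\ \limsup\ s^{-1}D_{\xi_N}\bigl(\lceil ds\rceil,\lceil ls\rceil\bigr),$$
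the supremum being over all families. It is attained, by a diagonal argument.

If Theorem 4.1 were false, conditioning on the offending events would give a family showing that $\Phi(1,1)>0$. Assume that this is so. The function $\Phi$ is homogeneous of degree one, and it is Lipschitz by (5.3). Hence
$$\delta=\max\frac{\Phi(d,l)}{2d+l}$$
exists and is positive.

We claim that the maximum is attained at $d=l$. This is clear if $p$ is odd, so let $p=2$. Removing the last $O(s)$ letters from a family gives a family. Thus $\Phi$ satisfies (c) and (d) of Proposition 5.3 for all small real steps. If the maximum is attained at $d=2l$, then by (d) it is also attained at a point with $l<d<2l$. By (c), $\Phi(d,l)-\delta(2d+l)$ is a convex function of $d$ on $[l,2l]$. If it attains its maximum $0$ in the interior, it vanishes identically. This proves the claim.

Choose a family, with $s$ an integer, such that $D_{\xi_N}(K_{100s})=300\delta s+o(s)$. Call a pair of integers $(i,r)$ *tight* if
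$$D_{\xi_{N-is}}(K_{rs})=3\delta rs+o(s).$$

Suppose that $(i,r)$ is tight and $r\ge10$. Apply (a) or (b) with $\xi=\xi_{N-(i+1)s}$. Each deficit $D(d,l)$ on the right is at most $\delta(2d+l)+o(s)$, and $\Delta\ge-o(s)$. Since the mean of $2d+l$ is preserved, all these bounds are equalities up to $o(s)$. So $(i+1,r)$ and $(i+1,r-1)$ are tight, and $\Delta=o(s)$.

Starting from $(0,100)$, we find that $(100,10)$ and $(91,100)$ are tight. Put $\xi=\xi_{N-101s}$ and $d=10s$, and let $B$ be the series of the subsequent letters. The tightness of $(100,10)$ gives
$$\Delta=o(s),\qquad e(A)=D_\xi(K_{10s})-D_\xi(K_{9s})=3\delta s+o(s).\tag{5.11}$$

Now let $w$ be the word formed by the first $10s$ digits of $B$, and cut it into ten blocks of length $s$. Apply Proposition 5.3 to the last block, conditionally on the nine others. Then apply it to the ninth block, conditionally on the first eight, and so on. Only (a), (b) and (c) are needed. We obtain
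$$\log[K:K_{100s}]-H(\xi g_wK_{100s}\mid w)\le300\delta s+o(s).$$
Since $(91,100)$ is tight, the same expression without the conditioning equals $300\delta s+o(s)$. Therefore
$$I(w;\,\xi g_wK_{100s})=o(s).$$

The class $\xi g_wK_{100s}$ determines $\xi u(B)K_{10s}$, because conjugation by $\mathrm{diag}(\pi^{10s},1)$ maps $K_{100s}$ into $K_{10s}$. Both assumptions of Proposition 5.4 are thus satisfied, and $e(A)=o(s)$. This contradicts (5.11) and proves Theorem 4.1. ∎
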